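\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Geodesic vectors and the HKW theory]{Geodesic vectors and a short proof of the
Finslerian Heintze-Kobayashi-Wolf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of M. Xu. Heintze's criterion decides which solvable Lie
groups carry negatively curved left invariant Finsler metrics, and these groups account for all
connected negatively curved homogeneous Finsler manifolds. Both theorems are deduced from one
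lemma on Jacobi fields along a homogeneous geodesic. No homogeneous curvature formula is needed,
and simple connectedness is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

A Finsler manifold of dimension at least $2$ is called {\it negatively curved} if all its flag
curvatures are negative. Connected homogeneous Riemannian manifolds with this property are
described by three classical results, together called the {\it Heintze-Kobayashi-Wolf theory}
({\it HKW theory}):
\begin{enumerate}
\item they are solvable Lie groups with left invariant metrics (J.A. Wolf \cite{Wo1964},
E. Heintze \cite{He1973});
\item they are simply connected (S. Kobayashi \cite{Ko1962});
\item the Lie algebras which occur are singled out by an eigenvalue condition
(E. Heintze \cite{He1974}).
\end{enumerate}

In Finsler geometry, simple connectedness is due to S. Deng and Z. Hou \cite{DH2007}, and
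transitive solvable groups are discussed in \cite{De2012,XD2017}. M. Xu and S. Deng
\cite{XD2017} established Heintze's criterion when the derived algebra is Abelian. M. Xu then
completed the theory with the following two theorems (Theorems 1.3 and 1.2 of \cite{Xu2023}).

\begin{theorem}\label{main-1}
Let $G$ be a connected, simply connected, solvable Lie group of dimension at least $2$, with Lie
algebra $\g$. Put $\lf^0=[\g,\g]$ and $\lf^1=[\lf^0,\lf^0]$. The following are equivalent:
\begin{enumerate}
\item some left invariant Finsler metric on $G$ is negatively curved;
\item $\lf^0$ has codimension one in $\g$, and for some $y_0\in\g$ all eigenvalues of
$\ad(y_0)$ on $\lf^0/\lf^1$ have positive real parts;
\item $\lf^0$ has codimension one in $\g$, and for some $y_0\in\g$ all eigenvalues of
$\ad(y_0)$ on $\lf^0$ have positive real parts.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-2}
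Every connected negatively curved homogeneous Finsler manifold is isometric to a Lie group with a
left invariant Finsler metric. Every connected Lie group carrying a negatively curved left
invariant Finsler metric is simply connected and solvable.
\end{theorem}

The curvature hypothesis is missing from the printed statement of \cite[Theorem 1.2]{Xu2023}, but
appears in the abstract and the proof there. Our convention on the dimension excludes the circle.

The purpose of this paper is to prove both theorems more simply. Negative curvature enters only
through Lemma \ref{key}: along a homogeneous geodesic, a Killing field of polynomial growth is
tangent to the geodesic. We apply it to three vectors, each found by minimizing a function. For
Theorem \ref{main-1}, this replaces the homogeneous flag curvature formula and the linear
submersion of \cite{Xu2023}, while a grading replaces the asymptotics of exponential sums. For
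Theorem \ref{main-2}, a dimension count with a Killing form replaces the Deng-Hou simple
connectedness theorem, the Cartan-Hadamard theorem, the theory of maximal compact subgroups and
the case analysis of the Levi factor. We quote only the Jacobi equation, basic facts on the
isometry group, and textbook Lie theory.

Several ingredients have earlier sources. Lemma \ref{key} rests on the classical convexity of the
length of Killing fields (cf.\ \cite{BO1969}), and it strengthens \cite[Lemma 2.4]{Xu2023}, which
concerns vectors commuting with a geodesic vector. The choice of $y$ in Section \ref{sec-12} is
L. Huang's \cite[Proposition 4.1]{XD2017}. Seeking a second geodesic vector inside $\lf^0$, by way
of $\lf^0/\lf^1$, is the strategy of \cite{XD2017,Xu2023}. Finding geodesic vectors as extrema of
a Killing form goes back to O. Kowalski and J. Szenthe \cite{KS2000}; see \cite{Du2021} for the
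Finsler case. The implication (3)$\Rightarrow$(1) is Heintze's \cite{He1974}, and we include a
proof by rescaling in the spirit of his. The passage from a transitive solvable algebra to a
simply transitive one is also classical \cite{He1973,Xu2023}.

Section 2 fixes notation and proves Lemma \ref{key}. Theorem \ref{main-1} is proved in Section 3,
and is then used in Section 4 to prove Theorem \ref{main-2}.

\section{Preliminaries in Finsler geometry and Lie theory}

\subsection{Flag curvature and Jacobi fields}
Let $(M,F)$ be a Finsler manifold, not necessarily reversible, with fundamental tensor $g_v$ and
Riemann curvature operator $R_v$, for $v\in TM\setminus 0$. We use the following standard facts
\cite{BCS2000,Sh2001}. The operator $R_v$ is $g_v$-self-adjoint and $R_v(v)=0$. For $w\neq0$ with
$g_v(v,w)=0$, the curvature of the flag $\mathrm{span}\{v,w\}$ with pole $v$ is
$g_v(R_v(w),w)/(g_v(v,v)g_v(w,w))$. Along a geodesic $c$, covariant differentiation with reference
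vector $\dot c$ is compatible with $g_{\dot c}$, and the field of a variation through geodesics
solves the Jacobi equation $J''+R_{\dot c}(J)=0$. The component of a Jacobi field
$g_{\dot c}$-orthogonal to $\dot c$ is again a Jacobi field.

\subsection{The grading defined by a vector}
Let $\g$ be a real Lie algebra and $y\in\g$. For $a\in\R$, let $\g_a=\g_a(y)$ consist of the real
vectors in the sum of the generalized eigenspaces of $\ad(y)$ whose eigenvalues have real part
$a$. Since $\ad(y)$ is a derivation,
$$\g=\bigoplus_{a\in\R}\g_a,\qquad [\g_a,\g_b]\subset\g_{a+b}.$$
In particular $\g_+=\bigoplus_{a>0}\g_a$ and $\g_-=\bigoplus_{a<0}\g_a$ are subalgebras. Both lie
in $[\g,\g]$, because $\ad(y)$ is invertible on them. The grading passes to $\ad(y)$-invariant
subspaces and to quotients by them. For $u\in\g_0$, the vector $e^{t\ad(y)}u$ grows at most
polynomially in $|t|$.

\subsection{Homogeneous Finsler manifolds and geodesic vectors}\label{sec-setting}
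Let $M=G/H$, where $G$ is a connected Lie group acting effectively by isometries of $F$, and the
isotropy group $H$ at the origin $o$ is compact. Every connected homogeneous Finsler manifold has
this form, since its isometry group is a Lie transformation group with compact isotropy groups
\cite{DH2002}. A left invariant metric is the case $H=\{e\}$.

Let $\g$ and $\h$ be the Lie algebras of $G$ and $H$. Each $u\in\g$ defines the Killing field
$u^*(x)=\frac{d}{dt}|_{t=0}\exp(tu)\cdot x$, and
\begin{equation}\label{equiv}
u^*(\rho\cdot o)=\rho_*\big((\Ad(\rho^{-1})u)^*(o)\big),\qquad \rho\in G.
\end{equation}
We write $F(u)$ for $F(u^*(o))$. This function on $\g$ is constant on cosets of $\h$, and it is
smooth and positive outside $\h$. We call $y\in\g\setminus\h$ a {\it geodesic vector} if
$$dF_y([\g,y])=0.$$
This holds, for instance, if $y$ minimizes $F$ on its adjoint orbit.

For a geodesic vector $y$, the curve $c(t)=\exp(ty)\cdot o$ is a geodesic \cite{La2007}. Indeed,
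by (\ref{equiv}), $o$ is a critical point of $x\mapsto F(y^*(x))$, and hence so is every $c(t)$.
In local coordinates with $y^*=\partial_{x^1}$, the Lagrangian $L(x,v)=\frac12F^2$ does not depend
on $x^1$. So along $(c,\dot c)$ each $L_{v^i}$ is constant and each $L_{x^i}$ vanishes, which
gives the Euler-Lagrange equations.

\begin{lemma}\label{key}
If $(G/H,F)$ is negatively curved and $y$ is a geodesic vector, then $\g_0(y)\subset\R y+\h$.
\end{lemma}

\begin{proof}
Let $u\in\g_0(y)$ and $c(t)=\exp(ty)\cdot o$. The curves $\exp(su)\cdot c(t)$ are geodesics, so
$u^*$ is a Jacobi field along $c$. Let $J$ be its component orthogonal to $\dot c$, and put
$f=g_{\dot c}(J,J)\geq0$. By (\ref{equiv}),
$$f(t)\leq g_{\dot c(t)}(u^*,u^*)=g_{\dot c(0)}\big(u_t^*(o),u_t^*(o)\big),
\qquad u_t=e^{-t\ad(y)}u,$$
so $f$ grows at most polynomially.

The flags with pole $\dot c(0)$ form a compact set, and the isometry $\exp(ty)$ carries them onto
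the flags with pole $\dot c(t)$. Hence there is a constant $\kappa>0$ with
$$f''=2g_{\dot c}(J',J')-2g_{\dot c}(R_{\dot c}(J),J)\geq\kappa^2f.$$
The even function $f(t)+f(-t)$ satisfies the same inequality, so it is at least
$2f(0)\cosh\kappa t$. Therefore $f(0)=0$, that is, $u^*(o)\in\R y^*(o)$.
\end{proof}

\section{Proof of Theorem \ref{main-1}}

In this section $\g$ is solvable and $\h=0$, so $F$ is a Minkowski norm on $\g$ and attains a
minimum on every nonempty closed set. Recall that $\lf^0\neq\g$, that $\lf^0$ is nilpotent, and
that $\ad(u)$ is nilpotent on $\g$ for each $u\in\lf^0$.

\subsection{Proof of (1)$\Rightarrow$(2)}\label{sec-12}
Let $y$ minimize $F$ on a coset of $\lf^0$ other than $\lf^0$ itself. Then $dF_y(\lf^0)=0$, so $y$
is a geodesic vector, and Lemma \ref{key} gives $\g_0(y)=\R y$. Since $\g_\pm\subset\lf^0$ and
$y\notin\lf^0$, we obtain
$$\g=\R y\oplus\lf^0,\qquad \lf^0=\g_+\oplus\g_-.$$
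Accordingly $V=\lf^0/\lf^1$ splits as $V_+\oplus V_-$. Let $A$ be the endomorphism of $V$ induced
by $\ad(y)$. As $\ad(\lf^0)$ acts trivially on $V$, the group $\Ad(G)$ acts on $V$ through
$\{e^{tA}\}_{t\in\R}$.

Suppose there are nonzero vectors $v_+\in V_+$ and $v_-\in V_-$. The curve $e^{tA}(v_++v_-)$ goes
to infinity both as $t\to+\infty$ and as $t\to-\infty$, so its image is closed. The preimage
$C\subset\lf^0$ of this image is closed, is $\Ad(G)$-invariant, and does not contain $0$. A
minimum point $u$ of $F|_C$ is thus a geodesic vector. But $\ad(u)$ is nilpotent, so Lemma
\ref{key} gives $\g=\g_0(u)=\R u$, contrary to $\dim\g\geq2$.

Hence $V_-=0$ or $V_+=0$, and (2) holds with $y_0=y$ or $y_0=-y$.

\subsection{Proof of (2)$\Rightarrow$(3)}
By (2), the subalgebra $\g_+=\g_+(y_0)$ of $\lf^0$ satisfies $\lf^0=\g_++\lf^1$. Put
$\lf^{i+1}=[\lf^0,\lf^i]$. If $\lf^0=\g_++\lf^i$, then
$\lf^1=[\g_++\lf^i,\g_++\lf^i]\subset\g_++\lf^{i+1}$, and so $\lf^0=\g_++\lf^{i+1}$. Since
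$\lf^i=0$ for large $i$, we get $\lf^0=\g_+$, which is (3).

\subsection{Proof of (3)$\Rightarrow$(1)}
Note that $y_0\notin\lf^0$, because $\ad(y_0)$ is not nilpotent. By the real Jordan form, for each
$\epsilon>0$ there is a basis $e_1,\dots,e_m$ of $\lf^0$ in which $\ad(y_0)$ has the matrix
$D+T+\epsilon N$. Here $D$, $T$, $N$ do not depend on $\epsilon$,
$D=\mathrm{diag}(a_1,\dots,a_m)$ with all $a_i>0$, and $T$ is skew symmetric and commutes with
$D$. Multiplying all $e_i$ by one small number leaves this matrix unchanged and makes the
structure constants of $\lf^0$ smaller than $\epsilon$ in absolute value. Give $G$ the left
invariant Riemannian metric for which $y_0,e_1,\dots,e_m$ are orthonormal.

As $\epsilon\to0$, the structure constants of $\g$ converge to those of $\R\ltimes_{D+T}\R^m$,
with $\R^m$ Abelian. The corresponding left invariant metric on the limit group is
$$dt^2+|e^{-t(D+T)}dx|^2=dt^2+\sum_{i=1}^m e^{-2a_it}dx_i^2.$$
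The curvature operator of this warped product is diagonal on the coordinate planes, whose
curvatures are $-a_i^2$ and $-a_ia_j$. So all its sectional curvatures are at most
$-\min_i a_i^2$. By the Koszul formula, the curvature tensor in a left invariant orthonormal frame
is a polynomial in the structure constants. Hence the metric on $G$ is negatively curved for small
$\epsilon$. This completes the proof of Theorem \ref{main-1}.

\section{Proof of Theorem \ref{main-2}}

Let $M=G/H$ be negatively curved and presented as in Section \ref{sec-setting}. Let
$\bar\g$ be the quotient of $\g$ by its radical, and denote images in $\bar\g$ by a bar. Then
$\bar\g$ is semisimple or zero; let $B$ be its Killing form. Since $H$ is compact, $\ad(\h)$ is
skew symmetric for suitable inner products on $\g$ and on $\bar\g$. As $\bar\g$ has no center, $B$
is negative definite on $\bar\h$. Thus $\bar\g=\bar\h\oplus\mathfrak p$, where $\mathfrak p$ is the
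$B$-orthogonal complement of $\bar\h$.

\begin{lemma}\label{sign}
$B$ is positive semidefinite on $\mathfrak p$.
\end{lemma}

\begin{proof}
Choose a linear complement $\mathfrak m$ of $\h$ in $\g$ inside the preimage of $\mathfrak p$, so
that $\bar{\mathfrak m}=\mathfrak p$. If the lemma fails, then $B(\bar u,\bar u)/F(u)^2$ attains a
minimum $\lambda<0$ on $\mathfrak m\setminus\{0\}$, at some $y$ with $F(y)=1$. Differentiating at
$y$ gives
$$B(\bar y,\bar u)=\lambda\, dF_y(u)$$
for $u\in\mathfrak m$. Both sides vanish for $u\in\h$, so the identity holds on all of $\g$. Since
$B(\bar y,[\bar\g,\bar y])=0$, the vector $y$ is a geodesic vector. Grade $\bar\g$ by $\bar y$.
Lemma \ref{key} gives $\bar\g_0\subset\R\bar y+\bar\h$. Because $\bar y$ is orthogonal to $\bar\h$
and $B(\bar y,\bar y)=\lambda<0$, the form $B$ is negative definite on $\bar\g_0$.

The map which multiplies each $\bar\g_a$ by $a$ is a derivation of the semisimple algebra
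$\bar\g$, so it equals $\ad(z)$ for some $z\in\bar\g$. We have $[z,\bar y]=0$, hence
$z\in\bar\g_0$. But $B(z,z)=\sum_a a^2\dim\bar\g_a\geq0$, so $z=0$. This means that
$\bar\g=\bar\g_0=\R\bar y+\bar\h$. Then $\bar\g=[\bar\g,\bar\g]\subset[\bar y,\bar\g]+\bar\h$ is
orthogonal to $\bar y$, contrary to $B(\bar y,\bar y)<0$.
\end{proof}

\begin{lemma}\label{complement}
There is a solvable subalgebra $\mathfrak s$ of $\g$ which is a linear complement of $\h$.
\end{lemma}

\begin{proof}
The Iwasawa decomposition \cite[Section VI.4]{Kn2002} writes $\bar\g$ as a vector space direct sum
$\mathfrak k\oplus\mathfrak b$. Here $B$ is negative definite on $\mathfrak k$, and
$\mathfrak b=\mathfrak a+\mathfrak n$ is a solvable subalgebra whose elements have real
$\ad$-eigenvalues, so $B$ is positive semidefinite on $\mathfrak b$. Comparing signs, and using
Lemma \ref{sign}, we find $\mathfrak k\cap\mathfrak p=0$ and $\mathfrak b\cap\bar\h=0$. The first
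equality gives $\dim\bar\h\geq\dim\mathfrak k$, and the second then gives
$\mathfrak b+\bar\h=\bar\g$. So the preimage $\mathfrak q\subset\g$ of $\mathfrak b$ is a solvable
subalgebra with $\mathfrak q+\h=\g$.

Let $u\in[\mathfrak q,\mathfrak q]\cap\h$. Then $\ad(u)$ is skew symmetric on $\g$, and nilpotent
by Lie's theorem, so $\ad(u)=0$. By (\ref{equiv}), $u^*$ vanishes everywhere, and so $u=0$.
Therefore $\mathfrak q\cap\h$ has a linear complement $\mathfrak s$ in $\mathfrak q$ which contains
$[\mathfrak q,\mathfrak q]$. This $\mathfrak s$ is the required subalgebra.
\end{proof}

Let $S$ be the connected simply connected Lie group with Lie algebra $\mathfrak s$. It acts on $M$
through the homomorphism $S\to G$. By Lemma \ref{complement}, the equivariant map
$\pi:S\to M$, $\pi(\rho)=\rho\cdot o$, is a local diffeomorphism. Thus $\pi^*F$ is a negatively
curved left invariant metric on $S$.

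\begin{lemma}\label{bijective}
The map $\pi$ is bijective.
\end{lemma}

\begin{proof}
The open orbit $\pi(S)$ contains a forward metric ball of some radius $r>0$ about $o$, and hence
the forward ball of radius $r$ about each of its points. So it is also closed, and $\pi(S)=M$.

Now let $\rho\in S$ fix $o$. By (\ref{equiv}), $\Ad(\rho)$ preserves the Minkowski norm
$F|_{\mathfrak s}$. So on $\mathfrak s$ its powers are bounded and $|\det\Ad(\rho)|=1$. Theorem
\ref{main-1} applied to $S$ gives $\mathfrak s=\lf^0\oplus\R y_0$, where
$\lf^0=[\mathfrak s,\mathfrak s]$ and $y_0$ is as in (3). The exponential map of a connected
nilpotent group is onto, so $\rho=\exp(u)\exp(ty_0)$ with $u\in\lf^0$ and $t\in\R$. We have
$\det\Ad(\rho)=e^{t\tr\ad(y_0)}$ and $\tr\ad(y_0)>0$, hence $t=0$. Then
$$\Ad(\rho^k)y_0=y_0+k[u,y_0]+\cdots$$
is a bounded polynomial in $k\in\mathbb N$, hence $[u,y_0]=0$. Since $\ad(y_0)$ is injective on
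$\lf^0$, we get $u=0$ and $\rho=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
By Lemma \ref{bijective}, $\pi$ is an isometry from $(S,\pi^*F)$ onto $(M,F)$, which proves the
first statement. For the second, let $M=G$ be a connected Lie group with a negatively curved left
invariant metric, and take $H=\{e\}$. Then $\mathfrak s=\g$ is solvable, and $\pi:S\to G$ is the
universal covering homomorphism. It is bijective, so $G$ is simply connected.
\end{proof}

\end{document}
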